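\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Polynomial corners in the plane]{A short proof of the polynomial Roth theorem for corners in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_1,P_2$ be linearly independent real polynomials with zero constant term.
Chen and Guo proved that every subset of $[0,1]^2$ of measure $\eps$ contains
a corner $(x,y)$, $(x+P_1(t),y)$, $(x,y+P_2(t))$ with
$t\ge\exp(-\exp(C\eps^{-6}))$. We give a short self-contained proof, which
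improves the bound to $t\ge\exp(-\eps^{-C})$. After one differencing step and a
logarithmic change of variable, the underlying bilinear smoothing inequality
follows from Plancherel's theorem for convolution with the space curve
$(P_1,P_2,\log|P_2'/P_1'|)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $P_1,P_2$ are linearly independent real polynomials with
$P_1(0)=P_2(0)=0$. Constants, including those implicit in $\lesssim$ and
$\asymp$, depend only on $P_1,P_2$ unless indicated otherwise. We write
$z=(x,y)$ and let $e_1,e_2$ be the standard basis of $\R^2$.

\begin{theorem}\label{roth}
Let $0<\eps<1/2$, and let $S\subset[0,1]^2$ be measurable with $|S|\ge\eps$.
Then $S$ contains three points
\[
(x,y),\qquad (x+P_1(t),y),\qquad (x,y+P_2(t))
\]
with $t\ge\exp(-\eps^{-C})$. If $P_1$ and $P_2$ vanish to different orders at
$0$, one can take $t\ge\exp(-C\log^2(1/\eps))$.
\end{theorem}

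Since $\eps^{-C}\le\exp(C\eps^{-6})$, this contains the main theorem of Chen and
Guo \cite[Theorem~1.1]{CG}, which has the same hypotheses and gives
$t\ge\exp(-\exp(C\eps^{-6}))$. The proof occupies
Sections~\ref{s:curve}--\ref{s:roth}. In Section~\ref{s:full} we also recover
their smoothing inequality \cite[Theorem~1.6]{CG} in full, with an absolute
decay exponent for every pair $P_1,P_2$.

\subsection*{Previous work}
Bourgain \cite{B} treated the pattern $x,x+t,x+t^2$ on the line by combining a
smoothing inequality with a pigeonholing of scales. Christ, Durcik and Roos
\cite{CDR}, building on work of Christ \cite{C}, proved the smoothing inequality
and the corner theorem for $(t,t^2)$. Chen and Guo \cite{CG} extended both to all
pairs $P_1,P_2$. The proofs in \cite{CDR,CG} use local Fourier series, a
decomposition into structured and uniform parts, and a sublevel set estimate for
arbitrary measurable functions.

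There are now other proofs of such smoothing inequalities. Gaitan and Lie
\cite{GL} use time-frequency analysis. Kosz, Mirek, Peluse, Wan and Wright
\cite{KMPWW} use degree lowering, for polynomials of distinct degrees in any
dimension. The most direct proof we know is that of Hsu and Lin \cite{HL}, who
treat general curves and also deduce a quantitative corner theorem. They bound
the operator by two norms of its symbol, involving first and second
multiplicative differences. They then apply stationary phase to the symbol and
estimate the oscillatory integrals with differenced phases, which requires a
bound on the number of components of certain level sets.

In the integers, single-exponential bounds are known for $(t,t^2)$ \cite{PPS}
and for monomials of distinct degrees \cite{GMZ}. To our knowledge, both bounds
of Theorem~\ref{roth} are new in the stated generality.

\subsection*{What is new in the proof}
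We keep Bourgain's overall scheme. As in \cite{C,CDR}, we begin by differencing
over a short range and linearizing the curve. The new observation is that the
resulting \emph{linear} operator commutes with translations in $(x,y)$ and with
dilations in the difference variable. It is therefore a convolution on $\R^3$,
and Plancherel's theorem finishes the argument. No structural decomposition,
sublevel set estimate, degree lowering or stationary phase expansion is needed.
The only oscillatory integral is the Fourier transform of one explicit curve.

We also replace the usual energy pigeonholing by a pigeonholing over nested
neighbourhoods of a set, in the spirit of the Marcinkiewicz integral. It uses
only $O(\log(1/\eps))$ scales, which accounts for the better bounds.

Apart from Plancherel's theorem and the inequalities of H\"older and Young, the
proof of Theorem~\ref{roth} uses two textbook facts
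\cite[Chapters~I and~VIII]{S}.
\begin{itemize}
\item \emph{Van der Corput's lemma.} If $\Phi$ is real and smooth on an interval
$J$, $|\Phi^{(j)}|\ge\mu>0$ there, and either $j\ge2$, or $j=1$ and $\Phi'$ is
monotone, then $|\int_Je^{i\Phi}|\le C_j\mu^{-1/j}$.
\item The Hardy--Littlewood maximal operator on $\R$ satisfies
$|\{Mf>s\}|\le C\|f\|_1/s$.
\end{itemize}

\section{A space curve}\label{s:curve}

Let $I=[1/2,2]$. For $0<r<1$ let $a,b\ge1$ be the orders of vanishing of
$P_1,P_2$ at $0$. For $r>1$ let $a,b$ be their degrees; this case is needed only
in Section~\ref{s:full}. Put $\kappa=\min(r,1/r)$ and
\[
p(t)=r^{-a}P_1(rt),\qquad q(t)=r^{-b}P_2(rt),\qquad
\Gamma=\bigl(p,\;q,\;\log|q'/p'|\bigr).
\]

\begin{lemma}\label{curve}
There are $r_0\in(0,1/2)$ and $B\ge0$ such that the following holds when
$\kappa\le r_0$. Put $A=1$ if $a\ne b$, and $A=\kappa^{-B}$ if $a=b$. Then
$\|p\|_{C^2(I)},\|q\|_{C^2(I)}\lesssim1$, we have $|p'|\asymp|q'|\asymp1$ on $I$,
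and
\begin{equation}\label{decay}
\Bigl|\int_Je^{i\omega\cdot\Gamma(t)}\,dt\Bigr|\lesssim A\,(1+|\omega|)^{-1/3}
\end{equation}
for all $\omega\in\R^3$ and all intervals $J\subset I$.
\end{lemma}

\begin{proof}
As $r\to0$ or $r\to\infty$, the polynomials $p,q$ converge coefficientwise to
nonzero monomials $\alpha t^a,\beta t^b$. This gives the assertions on $p,q$.
It also shows that $\Gamma$ converges in $C^3(I)$ to
$(\alpha t^a,\beta t^b,(b-a)\log t+\mathrm{const})$. We claim that
\begin{equation}\label{torsion}
|\det(\Gamma',\Gamma'',\Gamma''')|\gtrsim A^{-3}\quad\text{on }I.
\end{equation}
If $a\ne b$, this holds because the determinant converges uniformly to
$\alpha\beta a^2b^2(b-a)^2t^{a+b-6}$.

If $a=b$, let $Q=P_2''/P_2'-P_1''/P_1'$. Since $P_1',P_2'$ are linearly
independent, $P_2'/P_1'$ is not constant, so $Q\not\equiv0$. As $Q$ vanishes at
infinity, it is not a polynomial. Hence $P_1',P_2',Q$ are linearly independent,
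and their Wronskian $W$ is a nonzero rational function. The determinant in
\eqref{torsion} equals $r^{6-a-b}W(rt)$, and $|W(s)|$ is comparable to a power of
$s$ near each of $0$ and $\infty$. This gives \eqref{torsion} for a suitable $B$.

Let $\Phi=\omega\cdot\Gamma$ with $\omega\neq0$. By \eqref{torsion} and Cramer's
rule,
\[
\max_{1\le j\le3}|\Phi^{(j)}(t)|\gtrsim A^{-3}|\omega|\qquad(t\in I).
\]
The functions $\Phi''$ and $\Phi^{(i)}\pm\Phi^{(j)}$, $1\le i<j\le3$, are rational
of bounded degree. Cut $J$ at the zeros of those that are not identically zero.
On each of the $O(1)$ pieces, $\Phi'$ is monotone and a single $j$ attains the
maximum. By van der Corput's lemma, the piece contributes
$\lesssim\min(1,(A^{-3}|\omega|)^{-1/j})\le\min(1,A|\omega|^{-1/3})$.
\end{proof}

\section{Smoothing}\label{s:smooth}

Assume $\kappa\le r_0$. For an interval $J\subset I$ let
\[
T_J(f,g)(z)=\int_Jf(z+p(t)e_1)\,g(z+q(t)e_2)\,dt.
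\]
By H\"older's inequality, $T_J$ is bounded from $L^4\times L^4$ to $L^2$.
For a function $\psi$ on $\R$ write $\psi_\rho=\rho^{-1}\psi(\cdot/\rho)$, and let
$*_j$ denote convolution in the $j$th variable.

\begin{proposition}\label{smooth}
If $\psi$ is a Schwartz function with $\int\psi=0$, and $0<\rho\le1$, then
\[
\|T_J(f,\psi_\rho*_2g)\|_2+\|T_J(\psi_\rho*_1f,g)\|_2
\lesssim_\psi A^{1/2}\rho^{1/14}\|f\|_4\|g\|_4.
\]
\end{proposition}

\begin{proof}
The conclusions of Lemma~\ref{curve} are unaffected by swapping $p,q$ or changing
their signs. So it suffices to bound the first term when $p',q'>0$. We may
assume that $f,g$ are Schwartz functions with $\|f\|_4=\|g\|_4=1$. Put
\[
h=\psi_\rho*_2g,\qquad G(z,v)=\overline{h(z)}\,h(z+ve_2).
\]
By Young's inequality, $\|h\|_4\lesssim1$ and $\|\partial_yh\|_4\lesssim1/\rho$.
Also $\psi=\Psi'$ for a Schwartz function $\Psi$, so $h$ is the $y$-derivative of
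$\rho\,\Psi_\rho*_2g$, which has $L^4$ norm $O(\rho)$. H\"older's inequality now
gives, for all $v,v_1,v_2$,
\begin{equation}\label{G}
\|G(\cdot,v)\|_2\lesssim1,\qquad
\|\partial_vG(\cdot,v)\|_2\lesssim\frac1\rho,\qquad
\Bigl\|\int_{v_1}^{v_2}G(\cdot,v)\,dv\Bigr\|_2\lesssim\rho.
\end{equation}

\smallskip
\emph{Step 1: difference and linearize.}
Substitute $s=p(t)$. Let $\gamma=q\circ p^{-1}$, and let $m=(p^{-1})'$ on $p(J)$
and $m=0$ elsewhere. Then $T_J(f,h)(z)=\int K_z(s)\,ds$, where
\[
K_z(s)=m(s)\,f(z+se_1)\,h(z+\gamma(s)e_2).
\]
Let $0<\delta\le1$. Averaging $K_z$ over shifts in $[0,\delta]$ preserves its
integral and leaves it supported in an interval of length $O(1)$. So by
Cauchy--Schwarz,
\[
\Bigl|\int K_z\Bigr|^2
\lesssim\int\Bigl|\frac1\delta\int_0^\delta K_z(s+u)\,du\Bigr|^2ds
=\frac2\delta\operatorname{Re}\int_0^\delta\Bigl(1-\frac u\delta\Bigr)
\int\overline{K_z(s)}K_z(s+u)\,ds\,du.
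\]
For $0<u<\delta$ put $F(z,u)=(1-u/\delta)\overline{f(z)}f(z+ue_1)$, so that
$\|F(\cdot,u)\|_2\le1$. Integrate in $z$ and replace $z$ by $z-se_1$. This bounds
$\|T_J(f,h)\|_2^2$ by a constant times
\[
\frac1\delta\Bigl|\int_0^\delta\!\!\int m(s)m(s+u)\int_{\R^2}F(z,u)\,
G\bigl(z+(-s,\gamma(s)),\,\gamma(s+u)-\gamma(s)\bigr)\,dz\,ds\,du\Bigr|.
\]
Replace $\gamma(s+u)-\gamma(s)$ by $u\gamma'(s)$. Since $|\gamma''|\lesssim1$, the
second bound in \eqref{G} shows that this costs $O(\delta^2/\rho)$. Then replace
$m(s+u)$ by $m(s)$. This costs $O(\delta)$, since $m$ has total variation $O(1)$.
Returning to the variable $t$ and using Cauchy--Schwarz in $(z,u)$, we get
\begin{equation}\label{lin}
\|T_J(f,h)\|_2^2\lesssim
\delta^{-1/2}\|\cR G\|_{L^2(\R^2\times(0,\delta))}+\delta^2/\rho+\delta,
\end{equation}
where $\cR$ is the linear operator
\[
\cR N(x,y,u)=\int_JN\Bigl(x-p(t),\;y+q(t),\;u\,\frac{q'(t)}{p'(t)}\Bigr)
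\frac{dt}{p'(t)}.
\]

\smallskip
\emph{Step 2: $\cR$ is a convolution.}
Let $X=L^2(\R^2\times(0,\infty))$, and let
$\cH N(z,u)=u^{-1}\int_0^uN(z,v)\,dv$ be Hardy's averaging operator. We claim that
\begin{equation}\label{hardy}
\|\cR N\|_X\lesssim A\,\|N\|_X^{2/3}\,\|\cH N\|_X^{1/3}\qquad(N\in X).
\end{equation}
The formula $\widetilde N(z,w)=e^{w/2}N(z,e^w)$ defines an isometry of $X$ onto
$L^2(\R^3)$, and
\begin{align*}
\widetilde{\cR N}(x,y,w)&=\int_J\widetilde N\Bigl(x-p(t),\;y+q(t),\;
w+\log\frac{q'(t)}{p'(t)}\Bigr)\frac{dt}{\sqrt{p'(t)q'(t)}},\\
\widetilde{\cH N}(x,y,w)&=\int_0^\infty\widetilde N(x,y,w-v)\,e^{-v/2}\,dv.
\end{align*}
These are Fourier multipliers on $\R^3$, with symbols
\[
\int_Je^{i(-\xi,\eta,\tau)\cdot\Gamma(t)}\frac{dt}{\sqrt{p'(t)q'(t)}}
\qquad\text{and}\qquad\frac1{\frac12+i\tau}.
\]
The weight $(p'q')^{-1/2}$ has $C^1$ norm $O(1)$. By \eqref{decay} and integration
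by parts, the first symbol is therefore $O(A|\frac12+i\tau|^{-1/3})$. Now
\eqref{hardy} follows from Plancherel's theorem and H\"older's inequality.

\smallskip
\emph{Step 3: apply this to $G$.}
For $\ell\in2^{\mathbb Z}$ let $G_\ell(z,v)=G(z,v)\one_{(\ell,2\ell]}(v)$.
By \eqref{G}, $\|G_\ell\|_X\lesssim\ell^{1/2}$. The function $\cH G_\ell(\cdot,u)$
vanishes for $u\le\ell$, and has $L^2$ norm $O(\rho/u)$ by the third bound in
\eqref{G}. Thus $\|\cH G_\ell\|_X\lesssim\rho\,\ell^{-1/2}$, and \eqref{hardy} gives
\[
\|\cR G_\ell\|_X\lesssim A\rho^{1/3}\ell^{1/6}.
\]
Since $q'/p'\asymp1$, only $\ell\lesssim\delta$ contribute to \eqref{lin}.
Summing the geometric series,
\[
\|T_J(f,h)\|_2^2\lesssim A(\rho/\delta)^{1/3}+\delta^2/\rho+\delta.
\]
With $\delta=\rho^{4/7}$, the right side is $O(A\rho^{1/7})$.
\end{proof}

\section{Proof of Theorem \ref{roth}}\label{s:roth}

Passing to a subset, assume that $S\subset[0,1)^2$ is Borel and $|S|=\eps$.
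Put $f=\one_S$. In this section $r\le r_0$, and we set $B=0$ if $a\ne b$, so that
$A=r^{-B}$ in both cases. Define
\[
\Lambda_r(g_1,g_2)=\int_S\int_1^2g_1(z+P_1(rt)e_1)\,g_2(z+P_2(rt)e_2)\,dt\,dz.
\]
If $\Lambda_r(f,f)>0$, then $S$ contains a corner with parameter in $[r,2r]$.

\subsection*{Mollifying}
Let $\varphi(u)=e^{-\pi u^2}$, $\psi=\varphi_{1/2}-\varphi$ and $0<\theta\le1$.
For $g\in L^4$ we have $g-\varphi_\theta*_jg=\sum_{n\ge0}\psi_{2^{-n}\theta}*_jg$
in $L^4$. Summing Proposition~\ref{smooth} in each argument in turn gives
\[
\|T_{[1,2]}(g_1,g_2)-T_{[1,2]}(\varphi_\theta*_1g_1,\varphi_\theta*_2g_2)\|_2
\lesssim r^{-B/2}\theta^{1/14}\|g_1\|_4\|g_2\|_4.
\]
Apply this to $g_1(x,y)=g_2(x,y)=f(r^ax,r^by)$ and undo the dilation. The
Jacobians cancel because $\frac12=\frac14+\frac14$. By Cauchy--Schwarz on $S$,
\begin{equation}\label{compare}
\bigl|\Lambda_r(f,f)-\Lambda_r(\varphi_{\theta r^a}*_1f,\;
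\varphi_{\theta r^b}*_2f)\bigr|\le C_1r^{-B/2}\theta^{1/14}\eps.
\end{equation}
Let $c_0\in(0,1]$ be a constant to be chosen. Starting from $r_0$, define
\begin{equation}\label{scales}
\theta_k=(c_0\eps^2)^{14}r_k^{7B},\qquad r_{k+1}=\theta_kr_k.
\end{equation}
For $(r,\theta)=(r_k,\theta_k)$, the right side of \eqref{compare} is
$C_1c_0\eps^3$.

\subsection*{Discarding points of low density}
Call a horizontal or vertical dyadic segment in $[0,1)^2$ \emph{sparse} if $S$
occupies less than a fraction $\eps/4$ of its length. On each line the maximal
sparse segments are disjoint, so together they meet $S$ in length at most
$\eps/4$. By Fubini's theorem, the points of $S$ lying on no sparse segment form
a set of measure at least $\eps/2$. Let $E$ be a compact subset of it with
$|E|\ge\eps/3$.

Fix $C_0$ with $|P_1(rt)|\le C_0r^a$ and $|P_2(rt)|\le C_0r^b$ for $r\le r_0$ and
$t\in[1,2]$. If $0<\rho\le1$, each point of $E$ lies on a horizontal and on a
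vertical dyadic segment of length in $(\rho/2,\rho]$, and neither is sparse.
Since $\varphi\gtrsim1$ on $[-C_0-1,C_0+1]$, it follows that
\begin{equation}\label{lower}
\varphi_\rho*_jf\gtrsim\eps\quad\text{on }E+[-C_0\rho,C_0\rho]e_j\qquad(j=1,2).
\end{equation}

\subsection*{Choosing the scale}
Consider the decreasing sequences of compact sets
\[
U_k=E+[-C_0r_k^a,C_0r_k^a]e_1,\qquad V_k=E+[-C_0r_k^b,C_0r_k^b]e_2.
\]
Every $(z,t)\in E\times[1,2]$ satisfies $z+P_1(r_kt)e_1\in U_k$ and
$z+P_2(r_kt)e_2\in V_k$. Call $(z,t)$ \emph{$k$-good} if these two points lie in
$U_{k+1}$ and $V_{k+1}$ respectively. Let $\beta_k$ be the measure of the set of
pairs in $E\times[1,2]$ that are not $k$-good.

Let $M_j$ be the Hardy--Littlewood maximal operator in the $j$th variable. On
$[1,2]$ we have $|P_1(rt)|\lesssim r^a$ and $|\frac d{dt}P_1(rt)|\asymp r^a$. So
$\int_1^2f(z-P_1(rt)e_1)\,dt\lesssim M_1f(z)$, and likewise for $P_2$.
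Translating in $z$ and using $\one_E\le f$, we obtain
\[
\beta_k\lesssim\int_{U_k\setminus U_{k+1}}M_1f+\int_{V_k\setminus V_{k+1}}M_2f.
\]
The sets $U_k\setminus U_{k+1}$ are disjoint, as are the sets
$V_k\setminus V_{k+1}$. Also $|U_0|,|V_0|\lesssim1$, $M_jf\le1$ and
$|\{M_jf>s\}|\lesssim\eps/s$. Hence
\[
\sum_{k\ge0}\beta_k\lesssim\int_{U_0}M_1f+\int_{V_0}M_2f
\lesssim\int_0^1\min(1,\eps/s)\,ds\lesssim\eps\log(1/\eps).
\]
Therefore $\beta_k\le\eps/6$ for some $k\lesssim\log(1/\eps)$. For this $k$, the
$k$-good pairs have measure at least $\eps/6$.

\subsection*{Conclusion}
Since $r_{k+1}^a\le\theta_kr_k^a$ and $r_{k+1}^b\le\theta_kr_k^b$, the bound
\eqref{lower} gives $\varphi_{\theta_kr_k^a}*_1f\gtrsim\eps$ on $U_{k+1}$ and
$\varphi_{\theta_kr_k^b}*_2f\gtrsim\eps$ on $V_{k+1}$. Integrating over the
$k$-good pairs,
\[
\Lambda_{r_k}(\varphi_{\theta_kr_k^a}*_1f,\;\varphi_{\theta_kr_k^b}*_2f)
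\ge c_1\eps^3,
\]
where $c_1>0$ does not depend on $c_0$. Take $c_0=\min(1,c_1/(2C_1))$. Then
\eqref{compare} gives $\Lambda_{r_k}(f,f)\ge c_1\eps^3/2>0$.

It remains to bound $r_k$. By \eqref{scales},
$\log(1/r_{n+1})\le(1+7B)\log(1/r_n)+O(\log(1/\eps))$ for all $n$. So
\[
\log(1/r_k)\lesssim(k+1)(1+7B)^k\log(1/\eps).
\]
As $k\lesssim\log(1/\eps)$ and $\eps<1/2$, we get $\log(1/r_k)\le\eps^{-C}$.
If $a\ne b$, then $B=0$ and $\log(1/r_k)\le C\log^2(1/\eps)$. \qed

\section{The smoothing inequality of Chen and Guo}\label{s:full}

This section is not needed for Theorem~\ref{roth}. Let $p,q,A$ be as in
Section~\ref{s:curve}, with $\kappa\le r_0$.

\begin{theorem}\label{full}
Let $\zeta\in C^1(\R^3)$ have compact support in $\R^2\times I$, and let
$\lambda\ge1$. Suppose that, for at least one $j\in\{1,2\}$,
$\widehat{f_j}(\xi_1,\xi_2)$ is supported where $|\xi_j|\asymp\lambda$. Then
\[
\Bigl\|\int f_1(z+p(t)e_1)\,f_2(z+q(t)e_2)\,\zeta(z,t)\,dt\Bigr\|_{L^1(dz)}
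\lesssim_\zeta A\,\lambda^{-1/56}\|f_1\|_2\|f_2\|_2.
\]
\end{theorem}

For $r=2^{-l}$ we have $A\le2^{B|l|}$, and $A=1$ when $a\ne b$. So this is
\cite[Theorem~1.6]{CG}, including its uniformity in $l$, with decay exponent
$1/56$ in all cases. We have not optimized the exponent; for nondegenerate
curves, \cite{HL} obtains a larger one.

\begin{proof}
As in \cite{CDR}, we interpolate with an $L^p$-improving bound. Use Plancherel's
theorem, \eqref{decay} with $\omega_3=0$, and the Sobolev embedding
$L^{12/7}(\R^2)\subset H^{-1/6}(\R^2)$ to get
\begin{align*}
\|T_J(f,g)\|_1&\le\int_{\R^2}|f(z)|\int_I|g(z+(-p(t),q(t)))|\,dt\,dz\\
&\lesssim A\,\bigl\||f|\bigr\|_{H^{-1/6}}\bigl\||g|\bigr\|_{H^{-1/6}}
\lesssim A\,\|f\|_{12/7}\|g\|_{12/7}.
\end{align*}
Say $j=2$; the other case is symmetric. Fix a Schwartz function $\psi$,
independent of $\lambda$, with $\int\psi=0$ and $f_2=\psi_{1/\lambda}*_2f_2$. Let
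$D$ be a disc such that $\zeta$ is supported in $D\times I$. Consider
$(f,g)\mapsto T_J(f,\psi_{1/\lambda}*_2g)$ as a map into $L^1(D)$. Its norm is
$O(A)$ on $L^{12/7}\times L^{12/7}$. By Proposition~\ref{smooth}, its norm is
$O_D(A\lambda^{-1/14})$ on $L^4\times L^4$. Since
$\frac12=\frac34\cdot\frac7{12}+\frac14\cdot\frac14$, the bilinear Riesz--Thorin
theorem gives
\[
\|T_J(f_1,f_2)\|_{L^1(D)}\lesssim_DA\,\lambda^{-1/56}\|f_1\|_2\|f_2\|_2,
\]
uniformly in $J$. Finally, $\zeta(z,t)=\int_{1/2}^t\partial_v\zeta(z,v)\,dv$. So
the function to be estimated is
$\int_I\partial_v\zeta(z,v)\,T_{[v,2]}(f_1,f_2)(z)\,dv$, and the theorem follows.
\end{proof}

Chen and Guo deduce their bounds for the curved triangular Hilbert transform and
its maximal function \cite[Theorem~1.2]{CG} from their smoothing inequality and
the twisted paraproduct estimate of \cite{CDR}. That deduction
\cite[Section~4]{CG} applies unchanged with Theorem~\ref{full}, and we do not
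repeat it.

\begin{remark}
The third coordinate of $\Gamma$ explains the obstructions found by Hsu and Lin
\cite[Theorem~1.1]{HL}. For a general curve $(p,q)$ with $p'q'\neq0$, the lift
$\Gamma$ lies in a plane exactly when $(p,q)$ lies in a line or
$e^{-\beta q}q'=c\,e^{\alpha p}p'$ for some constants $\alpha,\beta,c$.
Integrating this relation gives the linear, exponential and logarithmic families
for which they show that smoothing fails.
\end{remark}

\end{document}
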